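\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Classification of mixed Bruhat solutions]
{Classification of mixed Bruhat solutions\\ of the Yang-Baxter equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In this paper, we determine all parameters for which the mixed Bruhat operators of Brenti, Fomin, and Postnikov~\cite{BFP} satisfy the quantum Yang-Baxter equations. The classification makes no genericity assumption. It covers every Weyl group, and more generally every finite Coxeter group with no irreducible factor $I_2(m)$, $m\ge 7$.

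The paper is organized as follows. Section~\ref{sec:ybe} fixes notation for the operators
\[
M_\tau(w)=\begin{cases}
p_\tau\,\tau w&\text{if }\ell(\tau w)>\ell(w),\\
q_\tau\,\tau w&\text{if }\ell(\tau w)<\ell(w),
\end{cases}
\]
indexed by the reflections $\tau$. It also recalls the main theorem of~\cite{BFP}, which gives, for a Weyl group, one family of parameters such that the operators $1+\eps M_\tau$ solve the Yang-Baxter equations.

Our results are stated in Section~\ref{sec:main}. Every solution is assembled from \emph{primitive} ones by three simple operations, and we list the primitive solutions. In the noncrystallographic types, it turns out that the family of~\cite{BFP} has an analogue for $I_2(5)$, parametrized by the five-periodic Lyness recurrence, and has none for $H_3$ or~$H_4$.

Section~\ref{sec:dihedral} converts the Yang-Baxter equations of an arbitrary finite Coxeter group into explicit polynomial equations. We solve these for Weyl groups in Section~\ref{sec:weyl}, starting with the simply-laced case, and for $I_2(5)$, $H_3$, and $H_4$ in Section~\ref{sec:H}. For $I_2(m)$ with $m\ge7$ we obtain necessary and sufficient equations, but we do not solve them.

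\section{Root systems and Yang-Baxter equations}
\label{sec:ybe}

Let $W$ be a finite Coxeter group whose root system $\Phi$ spans a Euclidean space~$V$, and let $s_\alpha$ be the reflection in $\alpha\in\Phi$. A \emph{subsystem} is the set of roots of a reflection subgroup. A \emph{triple} consists of three roots with zero sum in a subsystem of type~$A_2$. All parameters are complex, $x$ denotes a vector in $V\otimes\C$, and $\eps$ is an indeterminate.

It is convenient to index the parameters by roots. For $\alpha>0$ and $\tau=s_\alpha$, put
\[
p(\alpha)=p_\tau,\quad q(\alpha)=q_\tau,\quad p(-\alpha)=-q_\tau,\quad q(-\alpha)=-p_\tau .
\]
The parameters are then encoded by an even and an odd function on $\Phi$:
\[
\kappa=p-q,\qquad z=p+q .
\]
For any root $\alpha$, define operators on $\C[W]$ by
\[
M_\alpha(w)=\begin{cases}
p(\alpha)\,s_\alpha w&\text{if }w^{-1}\alpha>0,\\
q(\alpha)\,s_\alpha w&\text{if }w^{-1}\alpha<0,
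\end{cases}
\qquad R_\alpha=1+\eps M_\alpha .
\]
Thus $M_{\pm\alpha}=\pm M_\tau$ for $\alpha>0$.

The roots of a rank two subsystem will be listed in angular order as $\gamma_i$, $i\in\Z/2m$, so that $\gamma_{i+m}=-\gamma_i$ and $s_{\gamma_i}\gamma_{i-d}=-\gamma_{i+d}$. We abbreviate $p(\gamma_i)$ to $p_i$, and likewise for $q,z,\kappa,M,R$.

\begin{definition}
The parameters form a \emph{solution} for $W$ if the Yang-Baxter equation
\begin{equation}\label{eq:ybe}
R_1R_2\cdots R_m=R_m\cdots R_2R_1
\end{equation}
holds for every rank two subsystem.
\end{definition}

\begin{remark}\label{rem:basic}
In~\cite{BFP}, the roots $\gamma_1,\dots,\gamma_m$ are the positive ones. The numbering is immaterial: $R_{m+1}R_1=1-\eps^2p_1q_1$ is a nonzero scalar, so multiplying~\eqref{eq:ybe} by $R_{m+1}$ on the left and on the right shifts the indices by one.

Let $W'$ be the dihedral group of the subsystem. Each coset $W'w$ contains an element $\tilde w$ with $\tilde w^{-1}\gamma_i>0$ for $1\le i\le m$, and the matrices of the $M_i$ in the basis $W'\tilde w$ depend only on the numbers $p_i,q_i$. Hence \eqref{eq:ybe} is a condition on these numbers alone. In particular, $W$ acts on solutions through its action on~$\Phi$. For $m=2$ the condition is empty.
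\end{remark}

\begin{example}\label{ex:bfp}
Let $\Phi$ be crystallographic and let $\kappa$ be $W$-invariant. Let $E_1,E_2$ be functions on the positive roots such that $E_k(\alpha+\beta)=E_k(\alpha)E_k(\beta)$ and $E_1-E_2$ never vanishes. By \cite[Theorem~3.3]{BFP},
\[
p=\frac{\kappa E_1}{E_1-E_2},\qquad q=\frac{\kappa E_2}{E_1-E_2}
\]
is a solution. Taking $E_1=1$ and $E_2(\alpha)=e^{-2\ip{\alpha}{x}}$ gives $z(\alpha)=\kappa(\alpha)\coth\ip{\alpha}{x}$. A limiting case \cite[Remark~3.5]{BFP} is the solution of Yang and Cherednik~\cite{Ch}, in which $\kappa=0$ and $z(\alpha)=c(\alpha)/\ip{\alpha}{x}$ for a $W$-invariant function~$c$.
\end{example}

\section{Primitive solutions}
\label{sec:main}

The \emph{support} of the parameters is the set of roots $\alpha$ with $M_\alpha\ne0$.

\begin{theorem}\label{th:reduction}
Let $W$ be any finite Coxeter group.

{\rm 1 (extension by zero).} Let $W_0$ be the group generated by the reflections in the support. The parameters form a solution for $W$ if and only if they form one for~$W_0$. In that case $\kappa$ is $W_0$-invariant.

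{\rm 2 (products).} A solution for $W_1\times W_2$ is the same as a pair of solutions for $W_1$ and~$W_2$.

{\rm 3 (induction).} Let $0\ne\nu\in V$. Suppose that $\kappa$ is $W$-invariant and
\begin{equation}\label{eq:induced}
q(\alpha)=0\quad\text{whenever }\ip{\alpha}{\nu}>0 .
\end{equation}
Then the parameters form a solution if and only if their restriction to $\Phi\cap\nu^\perp$ does.
\end{theorem}

\begin{definition}
A solution as in part~3 is \emph{induced}. A solution is \emph{primitive} if $W$ is irreducible, $W_0=W$, and the solution is not induced.
\end{definition}

An induced solution is determined by $\nu$, $\kappa$, and its restriction to $\Phi\cap\nu^\perp$, which may be empty. By induction on $|\Phi|$, every solution is therefore built from primitive ones by the three operations of Theorem~\ref{th:reduction}. Here is our main result.

\begin{theorem}\label{th:main}
Let $W$ be an irreducible finite Coxeter group other than $I_2(m)$, $m\ge7$. All the parameters listed below are solutions, and every primitive solution is $W$-conjugate to one of them. Throughout, $\kappa$ is $W$-invariant and denominators are assumed to be nonzero.

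\smallskip
{\rm(I)} $\kappa=0$ and $z(\alpha)=c(\alpha)/\ip{\alpha}{x}$, where $c$ is $W$-invariant. In types $I_2(5)$, $H_3$, $H_4$ one may also take $z(\alpha)=1/\ip{\bar\alpha}{x}$, where the bar applies $\sqrt5\mapsto-\sqrt5$ to the coordinates in a basis of the $\Q(\sqrt5)$-span of~$\Phi$.

\smallskip
{\rm(II)} $W$ is a Weyl group and $z(\alpha)=\kappa(\alpha)\coth\ip{\alpha}{x}$, where $\Phi$ is either of the two mutually dual crystallographic root systems of~$W$.

\smallskip
{\rm(III)} $W$ has type $B_n$. Write $\kappa$ and $\kappa'$ for the values of $p-q$ on $e_i\pm e_j$ and on~$e_i$. For some $c\in\C$, one of the following holds:
\[
\begin{array}{lll}
{\rm(a)}& z(e_i\pm e_j)=\kappa\coth(x_i\pm x_j),& z(e_i)\sinh 2x_i=\kappa'\cosh 2x_i+c;\\[2pt]
{\rm(b)}& z(e_i-e_j)=\kappa\coth(x_i-x_j),& z(e_i+e_j)=\kappa,\ \ z(e_i)=\kappa'+ce^{-2x_i};\\[2pt]
{\rm(c)}& z(e_i\pm e_j)=1/(x_i\pm x_j),& z(e_i)\,x_i=c;\\[2pt]
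{\rm(d)}& z(e_i-e_j)=1/(x_i-x_j),& z(e_i+e_j)=0,\ \ z(e_i)=c.
\end{array}
\]
Here $\kappa\ne0$ in {\rm(a), (b)}, and $\kappa=0$ in {\rm(c), (d)}.

\smallskip
{\rm(IV)} $W$ has type $F_4$ or $G_2$, and $L,S$ are the two orbits of roots, in either order. The parameters restrict to solutions on $L$ and on~$S$ (these are given by Lemma~\ref{lem:ade}), $\kappa=0$ on~$S$, and $z|_L$ is invariant under $s_\beta$ for each $\beta\in S$ in the support.

\smallskip
{\rm(V)} $W$ has type $I_2(5)$ and $\kappa\ne0$. Let $\delta_j$, $j\in\Z/5$, be roots related by successive rotations through $4\pi/5$. Then $z$ lies in the closure of one of the two families
\begin{gather}
z(\delta_j)=\pm\,\kappa\,\frac{X_{j+1}+X_j}{X_{j+1}-X_j}\qquad\text{(the same sign for all $j$)},\notag\\
(X_0,\dots,X_4)=\Bigl(1+s,\ 1+t,\ \frac{1+s+t}{s},\ \frac{(1+s)(1+t)}{st},\ \frac{1+s+t}{t}\Bigr).\label{eq:lyness}
\end{gather}
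\end{theorem}

In particular, every solution for $H_3$ or $H_4$ in which no parameter vanishes is of the form~(I).

\begin{corollary}
Fix a $W$-invariant function $\kappa$ without zeros. The variety of solutions with this $\kappa$ has the following dimension:
\[
\begin{array}{c|ccccccc}
W& A_n,D_n,E_n& B_n& F_4& G_2& I_2(5)& H_3& H_4\\ \hline
\dim& n& n+1& 4& 2& 2& 2& 3
\end{array}
\]
\end{corollary}

\begin{proof}
The support is all of $\Phi$, so each solution is primitive or is induced from a product of primitive solutions on a parabolic subgroup. Count the parameters in (II), (III\,a,b), and~(V).
\end{proof}

\begin{example}
All solutions for the symmetric group $S_n$ arise as follows. Partition $\{1,\dots,n\}$ into blocks, and let the parameters joining different blocks vanish. In each block, either take $\kappa=0$ and $z(e_i-e_j)=1/(x_i-x_j)$, or choose a constant $\kappa\ne0$ and split the block into an ordered sequence of parts. In the latter case $z(e_i-e_j)=\kappa\coth(x_i-x_j)$ inside a part, and $z(e_i-e_j)=\kappa$ if the part of $i$ precedes that of~$j$. Equations for these solutions were given in \cite[Proposition~5.3]{BFP} and solved there in the generic case.
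\end{example}

\begin{remark}
Several ingredients have appeared before. For simply-laced $\Phi$ and constant~$\kappa$, our equations also govern invariant brackets on semisimple orbits. Lemma~\ref{lem:ade} is essentially known in that setting \cite{DGS,KMST}; compare~\cite{EV}. The constant $c$ in (III\,a) is the free parameter in the Baxterization of the reflection equation due to Fu, Ge, and Xue~\cite{FGX}. Kulish and Mudrov~\cite{KuM} classify such Baxterizations when the $R$-matrix is fixed to be the standard one. Yang's solution is known for all Coxeter groups (see, e.g.,~\cite{MNS}), and Yang-Baxter equations for $I_2(m)$ were considered by Stembridge~\cite{Ste}. To our knowledge, the completeness of the list, the family~(V), and the nonexistence result for $H_3$ and $H_4$ are new.
\end{remark}

\section{Dihedral subgroups}
\label{sec:dihedral}

\subsection{The general criterion}
We begin with the quadratic part of~\eqref{eq:ybe}, which splits into the relations studied by Kirillov and Maeno~\cite{KiM}.

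\begin{lemma}\label{lem:kappa}
Equation \eqref{eq:ybe} implies that $\kappa_{i+d}=\kappa_{i-d}$ for all $d$ whenever $M_i\ne0$.
\end{lemma}

\begin{proof}
The coefficient of $\eps^2$ gives $\sum_{d=1}^{m-1}\sum_{j=1}^mM_{j-d}M_j=0$. Apply this to the element $\tilde w$ of Remark~\ref{rem:basic}. Different values of $d$ produce different group elements, so for each~$d$
\[
\sum_{j=1}^{m-d}p_jq_{j-d}+\sum_{j=m-d+1}^{m}p_jp_{j-d}=0 .
\]
Subtracting the same relation with all indices increased by one leaves
\[
0=p_1q_{1-d}+p_{m+1-d}\,\kappa_{1-2d}-p_{m+1}p_{m+1-d}=q_{1-d}(\kappa_1-\kappa_{1-2d}).
\]
Thus $q_i(\kappa_{i+d}-\kappa_{i-d})=0$ for every $i$. Since $q_{i+m}=-p_i$, the lemma follows.
\end{proof}

For $r\ge1$ and $0<d<m$, let
\[
C(r,d)=\sum p_{i_1}q_{j_1}\cdots p_{i_r}q_{j_r},
\]
summed over $1\le i_1<j_1<\dots<i_r<j_r\le m$ with $\sum_k(j_k-i_k)=d$.

\begin{proposition}\label{pro:criterion}
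Suppose that $\kappa_{i+2}=\kappa_i$ for all $i$. Then \eqref{eq:ybe} is equivalent to
\begin{equation}\label{eq:C}
C(r,d)=C(r,m-d)\qquad\text{for all }r\ge1,\ 0<d<m .
\end{equation}
\end{proposition}

\begin{proof}
Let $s=s_{\gamma_1}$ and $t=s_{\gamma_m}$. Put $T_sw=sw$ if $w^{-1}\gamma_1>0$, and $T_sw=sw+\eps\kappa_1w$ otherwise. Define $T_t$ in the same way from $\gamma_m$ and~$\kappa_m$. On the span of each coset $W'w$, these operators give the regular representation of the Hecke algebra of $W'$ over $\C((\eps))$.

Let $u_i$ be the product of the first $i$ letters of $stst\cdots$. Then $u_{i-1}^{-1}\gamma_i$ is $\gamma_1$ for odd $i$ and $\gamma_m$ for even~$i$. Accordingly, $u_{i-1}^{-1}R_iu_i$ equals $T_s+\eps q_i$ or $T_t+\eps q_i$. Treating the right side of \eqref{eq:ybe} symmetrically, we can rewrite the equation as
\begin{equation}\label{eq:hecke}
(T_s+\eps q_1)(T_t+\eps q_2)\cdots=(T_t+\eps q_m)(T_s+\eps q_{m-1})\cdots,
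\end{equation}
with $m$ factors on each side. Such products are familiar from the Yang-Baxter bases of Hecke algebras \cite{LLT,NN}.

Equation \eqref{eq:hecke} holds in the one-dimensional representations. The two-dimensional ones (cf.\ \cite[\S8.3]{GP}) are
\[
T_s=\begin{bmatrix}\eps\kappa_1&\xi\\ \xi^{-1}&0\end{bmatrix},\qquad
T_t=\begin{bmatrix}0&\xi^{-1}\\ \xi&\eps\kappa_m\end{bmatrix},\qquad \xi^{2m}=1,\ \ \xi^4\ne1 .
\]
The sum of all these representations is faithful, since it is so at $\eps=0$.

Fix $\xi$. Besides the quadratic relations, the two matrices satisfy
\[
T_sT_t+T_tT_s=\eps\kappa_mT_s+\eps\kappa_1T_t+\text{const}.
\]
These relations reduce the left side of \eqref{eq:hecke} to a combination of $1,T_s,T_t,T_sT_t$. Reversal of words, combined with $s\leftrightarrow t$ when $m$ is odd, preserves the relations and turns the left side into the right side. So the difference of the two sides is a multiple of $T_sT_t-T_tT_s$ for even~$m$, and of $T_s-T_t$ for odd~$m$. The first of these matrices has $(1,1)$ entry $\xi^2-\xi^{-2}\ne0$, and the second has $(1,2)$ entry $\xi-\xi^{-1}\neq0$. It therefore suffices to compare this one entry.

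Put
\[
L_i=\begin{bmatrix}\xi&\eps p_i\\ \eps q_i&\xi^{-1}\end{bmatrix},\qquad
J=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
The factors in \eqref{eq:hecke} are $T_s+\eps q_i=L_iJ$ and $T_t+\eps q_i=JL_i$. For either parity, the condition reads $(L_1\cdots L_m)_{11}=(L_m\cdots L_1)_{22}$, that is,
\[
\xi^m+\sum_{r,d}\eps^{2r}C(r,d)\,\xi^{m-2d}=\xi^{-m}+\sum_{r,d}\eps^{2r}C(r,d)\,\xi^{2d-m}.
\]
As $\xi^m=\xi^{-m}$, this says that $\sum_d\bigl(C(r,d)-C(r,m-d)\bigr)\xi^{2d}=0$ for each~$r$. For $\xi^4=1$ the same equality is automatic. Letting $\xi^2$ run over all $m$th roots of unity, we obtain~\eqref{eq:C}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:reduction}]
Factors attached to roots outside the root system $\Phi_0$ of $W_0$ are equal to~$1$. So the equation for a subsystem $\Psi$ is trivial or coincides with that for $\Psi\cap\Phi_0$. Together with Lemma~\ref{lem:kappa}, this proves part~1. Part~2 follows from the case $m=2$. In part~3, a rank two subsystem not contained in $\nu^\perp$ can be numbered so that $q_2=\dots=q_m=0$, and then every $C(r,d)$ vanishes.
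\end{proof}

\subsection{The equations for $m\le6$}
From now on $\kappa$ is $W$-invariant. Let $\sigma_k$ denote the $k$th elementary symmetric function. Substituting $p=(z+\kappa)/2$ and $q=(z-\kappa)/2$ turns the equations \eqref{eq:C} with $r=1$ into
\begin{equation}\label{eq:r1}
\sum_{i=1}^mz_iz_{i+d}=\sum_{i=d+1}^{m-d}\kappa_i\kappa_{i+d}\qquad(0<d<m/2).
\end{equation}
For $m=3,4$ there is nothing else. For $m=5,6$ there is one more equation, with $r=d=2$.

For $m=3$, the equation for a triple $\alpha+\beta+\gamma=0$ is
\begin{equation}\label{eq:A2}
z(\alpha)z(\beta)+z(\beta)z(\gamma)+z(\gamma)z(\alpha)=-\kappa^2 .
\end{equation}
Equivalently, $q_1q_3=q_2(q_1+q_3+\kappa)$. For $\kappa\ne0$ this can be written as $p_1q_2p_3=q_1p_2q_3$.

For $m=4$, the equation is $q_1q_4=q_1q_2+q_2q_3+q_3q_4+\kappa_1q_2+\kappa_2q_3$. We record three consequences:
\begin{align}
m=3:&\quad q_2=0\ \Longrightarrow\ q_1q_3=0;\label{eq:ruleA}\\
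m=4:&\quad q_2=q_3=0\ \Longrightarrow\ q_1q_4=0;\label{eq:ruleB}\\
m=4:&\quad q_1=q_3=0\ \Longrightarrow\ \kappa_1q_2=0.\label{eq:ruleC}
\end{align}

For $m=5$, let $\delta_j=\gamma_{1+6j}$ and $y_j=z(\delta_j)$, so that $y=(z_1,-z_2,z_3,-z_4,z_5)$. Expansion gives $16(C(2,2)-C(2,3))=\sigma_4(y)+\kappa^2\sigma_2(y)+\kappa^4$. Hence the system is
\begin{equation}\label{eq:I5}
\sum_jy_jy_{j+1}=-3\kappa^2,\qquad \sum_jy_jy_{j+2}=\kappa^2,\qquad \sigma_4(y)=\kappa^4 .
\end{equation}
We also note the identity
\begin{equation}\label{eq:prod5}
\kappa\,(C(2,2)-C(2,3))=p_1q_2p_3q_4p_5-q_1p_2q_3p_4q_5 .
\end{equation}

For $m=6$, write $\kappa=\kappa_1$, $\kappa'=\kappa_2$, $a=(z_1,z_5,z_9)$, and $b=(z_4,z_8,z_{12})$, with entries indexed by $\Z/3$. Let $ab$ be the entrywise product, and let $B=\sum_ia_i(b_{i-1}-b_{i+1})$. Expansion shows that $16(C(2,2)-C(2,4))$ equals
\[
\sigma_2(a)\sigma_2(b)-2\sigma_2(ab)-\kappa'^2\sigma_2(a)-\kappa^2\sigma_2(b)-2\kappa\kappa'B+3\kappa^2\kappa'^2 .
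\]
Including the two subsystems of type $A_2$, we arrive at the system for~$G_2$:
\begin{equation}\label{eq:G2}
\sigma_2(a)=-\kappa^2,\quad \sigma_2(b)=-\kappa'^2,\quad \sigma_2(ab)=-\kappa^2\kappa'^2,\quad B=4\kappa\kappa' .
\end{equation}

\section{Weyl groups}
\label{sec:weyl}

In this section we prove Theorem~\ref{th:main} for Weyl groups. By Example~\ref{ex:bfp}, (I) and (II) are solutions. We will use the notation
\[
N=\{\alpha\in\Phi: q(\alpha)=0\},\qquad E=q/p .
\]
Where $\kappa\ne0$, the set $N$ contains no pair of opposite roots, and $E\ne1$. A set of roots is \emph{linear} if it has the form $\{\alpha:\ip{\alpha}{\nu}>0\}$, with $\nu=0$ allowed.

\subsection{Simply-laced types}
In any finite root system, a positive root that is not simple has the form $\beta+c\alpha$, where $\alpha$ is simple, $c>0$, and $\beta$ is a positive root of smaller height. We refer to arguments based on this fact as \emph{height induction}. For instance, on a simply-laced system, an odd function that sums to zero on all triples is the restriction of a linear function.

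\begin{lemma}\label{lem:linear}
Let $W$ be a finite Coxeter group, and let $N\subset\Phi$ be disjoint from $-N$. If $N$ meets every plane spanned by roots in a linear set, then $N$ is linear.
\end{lemma}

\begin{proof}
The set $P=N\cup(\Phi^+\setminus(-N))$ meets each such plane in a positive system. If $P$ contains all simple roots, then $P=\Phi^+$ by height induction. If it misses a simple root $\alpha$, then $s_\alpha P$ has fewer negative roots than~$P$. Thus $P$ is conjugate to $\Phi^+$, and we may assume $N\subset\Phi^+$. Now $\beta+c\alpha\in N$ if and only if $\beta\in N$ or $\alpha\in N$. So $N$ consists of the positive roots that involve a simple root from~$N$, and this set is linear.
\end{proof}

\begin{lemma}\label{lem:ade}
Let $\Phi$ be simply-laced and let $\kappa$ be constant. The solutions are as follows.

{\rm1.} If $\kappa=0$, the support is a subsystem, on which $z(\alpha)=1/\ip{\alpha}{x}$.

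{\rm2.} If $\kappa\ne0$, then $N=\{\alpha:\ip{\alpha}{\nu}>0\}$ for some $\nu$, and $z(\alpha)=\kappa\coth\ip{\alpha}{x}$ on $\Phi\cap\nu^\perp$.
\end{lemma}

\begin{proof}
These are solutions by Theorem~\ref{th:reduction}. Conversely, let $\kappa=0$. If two roots of a triple lie in the support, then by \eqref{eq:A2} so does the third, and the three values of $1/z$ sum to zero. This gives part~1. If $\kappa\ne0$, then \eqref{eq:ruleA} shows that $N$ meets each $A_2$ in zero, two, or three consecutive roots. Hence $N$ is linear. On $\Phi\cap\nu^\perp$ the function $E$ is finite, nonzero, and multiplicative on triples, so $E(\alpha)=e^{-2\ip{\alpha}{x}}$.
\end{proof}

This proves Theorem~\ref{th:main} in types $A$, $D$, and $E$.

\subsection{Type $B_n$}\label{sec:B}
Let $D=\{\pm e_i\pm e_j\}$. A solution must restrict to a solution on~$D$, and by \eqref{eq:r1} the only other conditions are
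\begin{equation}\label{eq:Bn}
z(e_i)(z^++z^-)+z(e_j)(z^+-z^-)=2\kappa\kappa',\qquad z^\pm=z(e_i\pm e_j).
\end{equation}
If $z|_D$ has the form (a), (b), (c), or (d), then \eqref{eq:Bn} says respectively that
\[
z(e_i)\sinh2x_i-\kappa'\cosh2x_i,\qquad (z(e_i)-\kappa')e^{2x_i},\qquad z(e_i)x_i,\qquad z(e_i)
\]
is independent of $i$. So it remains to show that $z|_D$ has one of these forms when the solution is primitive.

Let $\kappa=0$. The support in $D$ is a subsystem whose reflections permute the $n$ coordinate axes transitively. Up to signs it is therefore $D$ or $\{e_i-e_j\}$, which gives (c) or~(d).

Let $\kappa\ne0$, and take $\nu$ from Lemma~\ref{lem:ade}, conjugated so that $\nu_1\ge\dots\ge\nu_n\ge0$. If $\nu_k>\nu_{k+1}$, then $e_i\pm e_n\in N$ for $i\le k$, so $e_i\in N$ by~\eqref{eq:ruleC}. Then \eqref{eq:induced} holds for the vector $e_1+\dots+e_k$, contrary to primitivity. Hence all $\nu_i$ are equal, which gives (a) or~(b).

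\subsection{Type $G_2$}
Suppose first that $\kappa\kappa'\ne0$. By homogeneity of \eqref{eq:G2}, we may take $\kappa=\kappa'=1$. Every component of the variety of solutions in $\C^6$ has dimension at least two. Project this variety to the quadric $\sigma_2(b)=-1$. The fiber over $b$ embeds in the intersection of the two projective conics
\[
\sum_i(b_{i-1}b_{i+1}-1)\,a_{i-1}a_{i+1}=0,\qquad 16\,\sigma_2(a)+B^2=0 .
\]
Neither equation vanishes identically: the coefficients of the first sum to $-4$, and $\sigma_2$ has rank three.

The first conic contains the three coordinate points, while the second contains the $i$th one only if $b_{i-1}=b_{i+1}$. If a common component contains two coordinate points, then $b$ is constant. Any other common component is a line through one coordinate point, the first conic being the union of this line and the opposite coordinate line. In that case $b_{i-1}=b_{i+1}=\pm1$. So common components occur for only finitely many~$b$. All fibers have dimension at most one. It follows that every component of the variety dominates the quadric, and that a general fiber has at most four points.

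The two families (II) map to the quadric with degrees one and three, because the long roots span a sublattice of index three. Their closures thus exhaust the variety. Consider a convergent sequence in one of these families. After conjugating and passing to a subsequence, $|E|\le1$ on~$\Phi^+$. If $E$ tends to zero on a simple root, the limit is induced. Otherwise it again has the form~(II).

Now let $\kappa'=0$; the case $\kappa=0$ is symmetric. For a primitive solution $b\ne0$, so $b$ has one or three nonzero entries. If only $b_0$ is nonzero, the last two equations in \eqref{eq:G2} reduce to $a_1=a_2$, which is~(IV). If all entries are nonzero, then $b$ is not constant, and $B=0$ means that $a_i=\lambda+\mu b_i$. Then
\[
\sigma_2(ab)=-\mu\,\sigma_3(b)\,(3\lambda+2\mu\sigma_1(b)),\qquad \sigma_2(a)=\lambda\,(3\lambda+2\mu\sigma_1(b)).
\]
The case $\mu=0$ is (IV). Otherwise $\kappa=0$, and $b$ determines $a$ up to a scalar. Choose $x$ with $b_i=1/\ip{\gamma_{4i+4}}{x}$, and put $l_i=\ip{\gamma_{4i+1}}{x}$. By (I) and continuity, $a_i=l_{i-1}l_{i+1}$ is a solution, and it is not constant. Its multiples have the form (I) if no $l_i$ vanishes, and the form (IV), with the orbits exchanged, otherwise. The same computation shows that all parameters (IV) are solutions.

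\subsection{Type $F_4$}
The orbits $L=\{\pm e_i\pm e_j\}$ and $S=\{\pm e_i,\frac12(\pm1,\pm1,\pm1,\pm1)\}$ have type $D_4$, and duality exchanges their roles. Write $\kappa,\kappa'$ for the values of $p-q$ on $L,S$. The set $S$ is the union of three \emph{frames} $S_1,S_2,S_3$, each an orthonormal basis together with its negative. Each $L\cup S_j$ has type~$B_4$, and a triple in $S$ has one root $\beta_j$ in each frame.

The parameters (IV) are solutions, since both terms on the left of \eqref{eq:Bn} vanish. For the converse we need a lemma.

\begin{lemma}\label{lem:F4}
Let $\omega\in S$ and $\omega'\in L$ satisfy $\ip{\omega}{\omega'}>0$. If $N$ contains all $\alpha\in L$ with $\ip{\alpha}{\omega}>0$ and all $\beta\in S$ with $\ip{\beta}{\omega'}>0$, then the solution is induced.
\end{lemma}

\begin{proof}
We may take $\omega=e_1$ and $\omega'=e_1+e_2$. For signs $a,b$, put $\beta_{ab}=\frac12(1,-1,a,b)$. The roots $\beta_{ab}$, $e_1+be_4$, $\frac12(1,1,-a,b)$, $e_2-ae_3$ are consecutive in a $B_2$, and the middle two lie in~$N$. By \eqref{eq:ruleB} and symmetry,
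\begin{equation}\label{eq:star}
\beta_{ab}\notin N\ \Longrightarrow\ e_2-ae_3,\ e_2-be_4\in N .
\end{equation}
If all $\beta_{ab}$ lie in $N$, then \eqref{eq:induced} holds with $\nu=\omega$. If all of $e_2\pm e_3$, $e_2\pm e_4$ do, it holds with $\nu=\omega'$. Otherwise, after a signed permutation of $e_3,e_4$, we have $e_2-e_3\notin N$, hence $\beta_{+\pm}\in N$, and we may also assume $\beta_{--}\notin N$. Then $e_2+e_3,\,e_2+e_4\in N$. Applying \eqref{eq:ruleA} to
\[
\beta_{+-}=\beta_{--}+e_3,\qquad e_2+e_4=(e_2-e_3)+(e_3+e_4)
\]
gives $e_3,\,e_3+e_4\in N$. By \eqref{eq:star}, either $\beta_{-+}\in N$ or $e_2-e_4\in N$. In the first case \eqref{eq:ruleA} gives $e_4\in N$, and \eqref{eq:induced} holds with $\nu=(3,1,1,1)$. In the second it gives $e_3-e_4\in N$, and we take $\nu=(2,1,1,0)$.
\end{proof}

Consider a primitive solution, and let $\Psi_L,\Psi_S$ be its supports in $L,S$. The set $\Psi_S$ is not contained in one frame. So if $\kappa'=0$, it is a subsystem containing a triple, and has type $A_2$, $A_3$, or~$D_4$. In the first two cases $\Psi_S=S\cap\operatorname{span}\Psi_S$, and $\Psi_S^\perp$ is spanned by long roots. The dual statements hold for~$\Psi_L$. Up to duality there are four cases.

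\smallskip\emph{Case 1: $\kappa\ne0$ and $N\cap L=\emptyset$.}
Here $z(\alpha)=\kappa\coth\ip{\alpha}{x}$ on $L$. Put $u=2x$. By Section~\ref{sec:B},
\begin{equation}\label{eq:frames}
z(\beta)\sinh\ip{\beta}{u}=\kappa'\cosh\ip{\beta}{u}+c_j\qquad(\beta\in S_j).
\end{equation}
Multiply \eqref{eq:A2} for a triple in $S$ by $\prod_j\sinh\ip{\beta_j}{u}$. The addition formula yields
\[
\sum_j\mu_j\sinh\ip{\beta_j}{u}=0,\qquad \mu_j=c_{j-1}c_{j+1}-\kappa'c_j .
\]
Hence there is a vector $y$ with $\mu_j\sinh\ip{\beta}{u}=\ip{\beta}{y}$ for all $j$ and all $\beta\in S_j$. Equivalently, $2y=\mu_j\nabla\chi_j(u)$, where $\chi_j(u)=\sum_{\beta\in S_j}e^{\ip{\beta}{u}}$.

The $\chi_j$ are the orbit sums of three of the four fundamental weights of~$L$. The Jacobian of all four orbit sums is skew-invariant, and its highest term has the sum of these weights as exponent. It is therefore a nonzero multiple of $\prod_{\alpha\in L^+}\sinh\ip{\alpha}{x}\ne0$ (cf.\ Steinberg \cite[\S8]{St}). So the three gradients are independent, and all $\mu_j$ vanish.

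Suppose $\kappa'=0$. Then two of the $c_j$ vanish. On a triple in $\Psi_S$, the function $\sinh\ip{\beta}{u}$ vanishes at two roots, hence at the third, so all $c_j=0$. Thus $\ip{\beta}{u}\in\pi i\Z$ for $\beta\in\Psi_S$. Since $s_\beta x=x-\ip{\beta}{u}\beta$, the reflection $s_\beta$ preserves $z|_L$. This is~(IV).

Suppose $\kappa'\ne0$. Either all $c_j=0$, or $c_j=\pm\kappa'$ with an even number of minus signs. The first alternative is (II) for the dual system $L\cup2S$. In the second, adding $\pi i\beta$ to $x$ for a suitable $\beta\in S$, if necessary, makes all $c_j=\kappa'$ without changing~$z|_L$. Then \eqref{eq:frames} shows that $\sinh\ip{\beta}{x}\ne0$ on $S$, and that $z(\beta)=\kappa'\coth\ip{\beta}{x}$ unless $\cosh\ip{\beta}{x}=0$. A triple contains at most one such exceptional root, and \eqref{eq:A2} forces the same formula there. This is~(II).

\smallskip\emph{Case 2: $\kappa=\kappa'=0$ and $\Psi_L=L$.}
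Now $z(\alpha)=1/\ip{\alpha}{x}$ on $L$, and $z(\beta)\ip{\beta}{x}=c_j$ on~$S_j$. The same argument gives $y=c_{j-1}c_{j+1}x$ for each~$j$. Either the $c_j$ are equal and nonzero, which is~(I), or two of them vanish. In the latter case all three vanish as before, $x\perp\Psi_S$, and we have~(IV).

\smallskip\emph{Case 3: $\kappa\ne0$ and $N\cap L\ne\emptyset$.}
The vector $\nu$ of Lemma~\ref{lem:ade} is a positive combination of some fundamental weights of $L$, for a suitable positive system. Any one of them, say $\omega$, is a root of $F_4$, and $N$ contains all $\alpha\in L$ with $\ip{\alpha}{\omega}>0$. If $\omega$ is long, then \eqref{eq:ruleC} shows that \eqref{eq:induced} holds for~$\omega$. So $\omega$ is short, and \eqref{eq:ruleC} gives $\omega\in N$.

If $\kappa'\ne0$, apply the same reasoning to $S$. Since $\omega\in N$, the fundamental weight can be chosen to have positive product with $\omega$, and it is a positive multiple of a long root~$\omega'$. If $\kappa'=0$, then $\omega\notin\operatorname{span}\Psi_S$, so some long root $\omega'\perp\Psi_S$ has $\ip{\omega}{\omega'}>0$. Either way, Lemma~\ref{lem:F4} contradicts primitivity.

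\smallskip\emph{Case 4: $\kappa=\kappa'=0$, $\Psi_L\ne L$, and $\Psi_S\ne S$.}
If $\Psi_L$ has type $A_3$, then $\Psi_L=L\cap\omega^\perp$ for some $\omega\in S$. For the two frames not containing $\omega$, the solution on $L\cup S_j$ has the form (III\,d). Both frames meet $\Psi_S$, so both lie in $\Psi_S$, which is impossible. Hence $\Psi_L$, and dually $\Psi_S$, has type~$A_2$. These two subsystems are not orthogonal, since their reflections generate~$W$. So the planes $\Psi_L^\perp$ and $\Psi_S^\perp$ are not orthogonal either, and they contain roots $\omega,\omega'$ as in Lemma~\ref{lem:F4}. This contradiction completes the proof for Weyl groups.

\section{The pentagon and the icosahedron}
\label{sec:H}

\subsection{Type $I_2(5)$}

\begin{lemma}\label{lem:pent0}
For $\kappa=0$, the solutions of \eqref{eq:I5} are those with at most one nonzero $y_j$, and those of the form~{\rm(I)}.
\end{lemma}

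\begin{proof}
If one $y_j$ vanishes, then $\sigma_4(y)=0$ forces a second to vanish, and the two quadrics force two more. Otherwise put $w_j=1/y_j$. The equations become
\[
\sum w_j=\sum w_{j-1}w_jw_{j+1}=\sum w_{j-2}w_jw_{j+2}=0 .
\]
Write $w_j=\sum_{k=1}^4u_k\zeta^{jk}$ with $\zeta=e^{2\pi i/5}$. The two cubics are linearly independent on $\sum w_j=0$, as one sees at $w=(1,1,-2,0,0)$ and its image under $j\mapsto2j$. They are also dihedrally invariant. So they span the same space as
\[
u_1^2u_3+u_4^2u_2\qquad\text{and}\qquad u_2^2u_1+u_3^2u_4 .
\]
Suppose $(u_1,u_4)$ and $(u_2,u_3)$ are both nonzero. Then $(u_2,u_3)=\lambda(u_1^2,-u_4^2)$ with $\lambda\ne0$, and $u_1^5+u_4^5=0$. For some $j$, the factor $u_1\zeta^j+u_4\zeta^{-j}$ of $w_j$ vanishes, a contradiction. Thus $u_1=u_4=0$ or $u_2=u_3=0$. These conditions say that $w_j$ is a linear function of $\delta_j$ or of~$\bar\delta_j$.
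\end{proof}

Now normalize $\kappa=1$, and suppose that $N=\emptyset$. By \eqref{eq:prod5}, the equation with $r=2$ says that $\prod_jE(\delta_j)=1$. So we may write $E(\delta_j)=X_j/X_{j+1}$, that is, $y_j=(X_{j+1}+X_j)/(X_{j+1}-X_j)$. Put $\Pi=\prod_j(1-E(\delta_j))$ and $A_d=\sum_j(X_{j-d}-X_{j+d})/X_j$. Expansion gives
\[
\Pi\cdot\Bigl(\sum y_jy_{j+1}+3\Bigr)=4(A_2-A_1),\qquad
\Pi\cdot\Bigl(\sum y_jy_{j+2}-1\Bigr)=-4A_2 .
\]
The remaining equations are therefore
\begin{equation}\label{eq:X}
\sum_j\frac{X_{j+d}-X_{j-d}}{X_j}=0\qquad(d=1,2).
\end{equation}

The numbers \eqref{eq:lyness} satisfy $X_j=(X_{j-1}-1)(X_{j+1}-1)$, which is the recurrence of Lyness~\cite{Ly} for $X_j-1$. Hence $X_jX_{j+2}=X_j+X_{j+1}+X_{j+2}-1$, and
\begin{equation}\label{eq:dep}
X_j\,(X_{j-2}+X_{j+2}-1)=X_0+\dots+X_4-2 .
\end{equation}
So $1/X_j$ is proportional to $X_{j-2}+X_{j+2}-1$, and the sums \eqref{eq:X} cancel. Since $-y$ solves \eqref{eq:I5} whenever $y$ does, all parameters (V) are solutions. For example, $s=1$, $t=3$ gives $y=(3,\,9,\,-\frac{23}7,\,-\frac{13}3,\,11)$.

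To see that there are no others, let $Y\subset\mathbb P^5$ be defined by \eqref{eq:I5} in the coordinates $(y,\kappa)$. By Lemma~\ref{lem:pent0}, its section $\kappa=0$ consists of two rational normal quartics, exchanged by Galois conjugation. So $Y$ has pure dimension two, and its degree is at most $2\cdot2\cdot4=16$.

Let $Y_\pm\subset Y$ be the closures of the two families~(V). They are irreducible surfaces, because $y$ determines $X$ up to a scalar and the recurrence allows at most two scalars. They are defined over $\Q$, so each contains both quartics and has degree at least~$8$. It remains to check that $Y_+\ne Y_-$. By \eqref{eq:dep}, the vectors $(1)$, $(1/X_j)$, $(X_{j-2}+X_{j+2})$ are dependent on~$Y_+$. Passing to $Y_-$ inverts the~$X_j$. But for $s=t=1$ we have $X=(2,2,3,4,3)$, and the vectors $(1)$, $(X_j)$, $(1/X_{j-2}+1/X_{j+2})$ are independent. Hence $Y=Y_+\cup Y_-$, and Theorem~\ref{th:main} holds for~$I_2(5)$.

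For the higher ranks we also need to know the degenerate solutions. Call a subsystem of type $I_2(5)$ a \emph{decagon}. For $\kappa\ne0$, call it \emph{exotic} if its intersection with $N$ is not linear.

\begin{lemma}\label{lem:exotic}
An exotic decagon can be numbered so that it meets $N$ exactly in $\{\gamma_3,\gamma_6\}$, and then $p_4p_5=\kappa^2$.
\end{lemma}

\begin{proof}
Take $\kappa=1$ and $q_3=0$. By \eqref{eq:C} and \eqref{eq:prod5},
\[
p_1q_2+q_4+(q_4-q_1)q_5=0,\qquad (q_2-q_1)q_4=q_2q_5,\qquad p_1q_2q_4p_5=0 .
\]
If $q_4=0$, then either $q_2=q_1q_5=0$ or $q_5=p_1=0$. In both cases $N$ contains four consecutive roots, and the decagon is not exotic. The case $q_2=0$ is symmetric. So $q_2q_4\ne0$, and by symmetry we may assume $p_1=0$. The equations become $p_4p_5=1$ and $p_2q_4=q_2q_5$, which show that none of $p_4,p_5,q_5,p_2$ vanishes.
\end{proof}

\subsection{Type $H_3$}
Let $\phi=(1+\sqrt5)/2$. Consider the icosahedron whose vertices are the cyclic permutations of $(0,\pm1,\pm\phi)$. The roots of $H_3$ are the sums $v+v'$ of adjacent vertices. Fix a vertex $v$ with neighbors $n_i$, $i\in\Z/5$, in cyclic order. Up to sign, the roots are
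\[
t_i=v+n_i,\qquad f_i=n_{i+2}+n_{i+3},\qquad d_i=n_{i+1}-n_{i-1},
\]
and the triples are given by
\begin{equation}\label{eq:triples}
d_i=t_{i+1}-t_{i-1}=f_{i-2}-f_{i+2}.
\end{equation}
There are six decagons. Five consecutive roots of each are
\begin{equation}\label{eq:decagons}
v^\perp:\ \ d_0,\,-d_3,\,d_1,\,-d_4,\,d_2;\qquad
n_i^\perp:\ \ d_i,\,f_{i-1},\,t_{i+2},\,t_{i+3},\,f_{i+1}.
\end{equation}

Six pairwise non-opposite vertices form a $\Q$-basis of $\Q(\sqrt5)^3$, and $\Z\Phi$ has rank six. The abelian group presented by the relations \eqref{eq:triples} is generated by $t_0,\dots,t_4,f_0$, so it is isomorphic to~$\Z\Phi$. Consequently:
\begin{itemize}
\item[$(*)$] A map from $\Phi$ to the group $\C$ or $\C^\times$ that respects negation and triples extends to a homomorphism on $\Q(\sqrt5)^3$.
\end{itemize}
The homomorphisms to $\C$ are the maps $v\mapsto\ip{v}{x}+\ip{\bar v}{x'}$.

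\begin{lemma}\label{lem:nogo}
For every solution of type $H_3$ with $\kappa\ne0$, the set $N$ is nonempty.
\end{lemma}

\begin{proof}
Suppose $N=\emptyset$. By $(*)$, $E(v+v')=X_vX_{v'}$, where $X_{-v}=X_v^{-1}$. Write
\[
X_v+X_v^{-1}=c_v,\qquad X_v-X_v^{-1}=a_v+b_v,\qquad a_v=\ip{v}{x},\quad b_v=\ip{\bar v}{x'} .
\]
Recall that $E\ne1$ on roots. If $x=x'=0$, then $E=-1$ on all roots, which is not multiplicative. If $c$ is constant, then adjacent vertices have $X_v=X_{v'}\ne\pm1$, which contradicts $X_{-v}=X_v^{-1}$. So neither happens.

For the decagon in $v^\perp$, take $\delta_j=n_{2j}-n_{2j+2}$. Equations \eqref{eq:X} become
\[
\sum_ic_{n_i}\bigl((a+b)_{n_{i+d}}-(a+b)_{n_{i-d}}\bigr)=0\qquad(d=1,2).
\]
We have $n_{i+2}-n_{i-2}=\phi^{-1}d_i$, and $\bar\phi\ne\phi$. So these two equations separate into
\[
\sum_ic_{n_i}\ip{d_i}{x}=0,\qquad \sum_ic_{n_i}\ip{\bar d_i}{x'}=0 .
\]
Let $Q=\sum c_u\,uu^T$, summed over six pairwise non-opposite vertices. Then $Qv\equiv\phi\sum_ic_{n_i}n_i$ modulo~$v$. Also, $d_i$ is a fixed nonzero multiple of $v\times n_i$. So the first equation reads
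\[
\det(x,v,Qv)=0 .
\]
This holds at every vertex $v$. The six matrices $uu^T$ have a nonsingular Gram matrix, with $5\phi^2$ on the diagonal and $\phi^2$ elsewhere. Hence a quadratic form that vanishes at all vertices is zero.

If $x\ne0$, it follows that $Q$ acts as a scalar modulo $x$. Being symmetric, it equals $\lambda+\mu\,xx^T$. Since $\ip{v}{Qv}=\phi^2(4c_v+\sum c_u)$, we conclude that $c_v$ is an affine function of~$a_v^2$. The conjugate argument applies to $b_v^2$ if $x'\ne0$. As $c$ is not constant, both $a_v^2$ and $b_v^2$ are in all cases affine functions of~$c_v$.

Now $2a_vb_v=c_v^2-4-a_v^2-b_v^2$. Thus $c_v$ determines $(a_v,b_v)$ up to sign, and squaring gives a monic quartic equation for~$c_v$. There are six pairs $\pm v$, so $(a_v,b_v)=(a_{v'},b_{v'})$ for some $v'\ne\pm v$. The vector $v-v'$ is proportional to a root $\alpha$, and $\ip{\alpha}{x}=\ip{\bar\alpha}{x'}=0$. Hence $s_\alpha$ preserves $a$ and $b$, therefore $c$, and therefore~$X$. Write $\alpha=u+u'$ with $u,u'$ adjacent. Then $s_\alpha u=-u'$, so $E(\alpha)=X_{-u'}X_{u'}=1$, a contradiction.
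\end{proof}

\begin{lemma}\label{lem:H3exotic}
If a solution of type $H_3$ with $\kappa\ne0$ has an exotic decagon $D$, then $N$ contains all roots lying on one side of the plane of~$D$.
\end{lemma}

\begin{proof}
Let $\theta$ be $+$ on $N$, $-$ on $-N$, and $0$ elsewhere. On five consecutive roots of a decagon, $\theta$ has $0$, $1$, $3$, or $5$ zeros. With one zero, $\theta$ is constant on each side of the corresponding line. With three zeros, the decagon is exotic and its two roots in $N$ are three steps apart. Moreover, if $\alpha=\beta+\gamma$ in an $A_2$ and $\theta(\gamma)=0$, then $\theta(\alpha)=\theta(\beta)$.

We may assume that $D\subset n_0^\perp$ and $N\cap D=\{f_4,f_1\}$, so $\theta$ vanishes on $d_0,t_2,t_3$. By \eqref{eq:triples}, we can write
\[
\theta(t_0)=\rho,\quad\theta(t_1)=\theta(t_4)=\lambda,\quad\theta(f_0)=\eta,\quad\theta(f_2)=\theta(f_3)=\mu,
\]
and the signs of $d_1,\dots,d_4$ are $-\rho,-\lambda,\lambda,\rho$. The lists \eqref{eq:decagons} for $v$, $n_1$, $n_2$ have the signs
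\[
(0,-\lambda,-\rho,-\rho,-\lambda),\qquad(-\rho,\eta,0,\lambda,\mu),\qquad(-\lambda,+,\lambda,\rho,\mu).
\]

If $\rho\ne0$, the first pattern forces $\lambda=\rho$, and the second forces $\mu=-\eta=\rho$. So $\theta=\rho$ on $t_0,t_1,t_4,f_2,f_3,-f_0,-d_1,-d_2,d_3,d_4$. These are the ten roots having positive product with~$n_0$, and we are done.

If $\rho=0$, the third pattern forces $\lambda=0$ and $\mu=+$, and then the second forces $\eta=+$. All five decagons $n_i^\perp$ are now exotic, so $p(t_i)p(t_{i+1})=\kappa^2$ for all $i$ by Lemma~\ref{lem:exotic}. As five is odd, all $p(t_i)$ are equal. Then $E(d_0)=E(t_1)/E(t_4)=1$, which is impossible.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main} for $H_3$ and $H_4$}
The parameters (I) are solutions by \eqref{eq:A2} and Lemma~\ref{lem:pent0}.

Consider a primitive solution with $\kappa=0$. By Lemmas~\ref{lem:ade} and~\ref{lem:pent0}, the support is a subsystem, so it is all of~$\Phi$. In type $H_3$, property $(*)$ gives $1/z(\alpha)=\ip{\alpha}{x}+\ip{\bar\alpha}{x'}$. On each of the six decagons, one of the two summands vanishes. A nonzero summand vanishes on at most one decagon. Hence $x=0$ or $x'=0$, which is~(I).

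In type $H_4$, join two decagons if they lie in a common~$H_3$. The group $W$ is transitive on decagons. The component of the decagon of $\langle s_1,s_2\rangle$ is stabilized by $\langle s_1,s_2,s_3\rangle$, which has type $H_3$, and by~$s_4$. So the graph is connected. It follows that $1/z$ is linear in $\alpha$ on all decagons, or linear in $\bar\alpha$ on all of them. It is also additive on triples, and height induction gives~(I).

Finally, let $\kappa\ne0$. We show that the solution is induced. Let $D$ be an exotic decagon, and let $\Psi\ne D$ be a rank two subsystem meeting $D$ in~$\pm\alpha$. Either $\Psi$ has type $A_1\times A_1$, or $\Psi$ and $D$ lie in a common~$H_3$. In the second case, Lemma~\ref{lem:H3exotic} lets us number $\Psi$ so that $\gamma_1=\pm\alpha$ and $q_2=\dots=q_m=0$. In both cases, whatever the value of $z(\alpha)$, the subsystem $\Psi$ satisfies \eqref{eq:ybe} and is not exotic.

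Thus the exotic decagons are pairwise disjoint. We may replace the parameters on them, one at a time, by solutions (V) with the same $\kappa$ and no vanishing parameter. The result is a solution without exotic decagons. By Lemma~\ref{lem:linear}, its set $N$ equals $\{\alpha:\ip{\alpha}{\nu}>0\}$ for some $\nu$, and $\nu\ne0$ by Lemma~\ref{lem:nogo}. The modified decagons miss this set, so they lie in~$\nu^\perp$. Hence the original solution satisfies \eqref{eq:induced} as well. \qed

\end{document}
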